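\documentclass[12pt]{amsart}

\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wl}{\overline}
\newcommand{\adj}{\rightharpoondown}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A numerical criterion for simple parametrisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stevens' classification of the simple
parametrisations of complex curve singularities, in all embedding
dimensions. We show that a parametrisation is simple if and only if no
divisor on the normalisation satisfies two inequalities for the Hilbert
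function of the curve. The main point is that, with three exceptions,
the curves without such a divisor are cut out by the residue conditions
coming from a single differential form, and this form can be made
monomial. No tables of normal forms and no deformations of individual
curves are needed. The proof also gives the confining singularities and
shows that curves with simple parametrisation are quasi-homogeneous.
\end{abstract}

\maketitle

\section*{Introduction}

Which parametrised curves are simple depends on which curves count as
their neighbours. With a fixed number of branches one obtains the lists
of Bruce and Gaffney \cite{BG} for plane branches, of Gibson and Hobbs
\cite{GH} and Arnold \cite{Ar} for branches in higher dimension, and of
Kolgushkin and Sadykov \cite{KS} for reducible curves. Zhitomirskii
\cite{Zh} admitted all singularities of nearby parametrised curves, and
solved the resulting problem for plane and space curves. Stevens
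\cite{St} phrased it in terms of the versal deformation of the
parametrisation and solved it over $\C$ in every embedding dimension.
The answer consists of the A-D-E curves with transverse lines added,
four sporadic curves, and the deformations of all these.

The proof in \cite{St}, the only one we know of, goes through the
possible branches and their relative positions. It takes normal forms
from \cite{Eb} and \cite{St2}. The curves just outside the list are
deformed one at a time into a confining singularity, and for the
maximal curves in the list such deformations are excluded by separate
arguments.

In this paper both tasks are done by one numerical condition, the
existence of a \emph{critical divisor} on the normalisation
(Definition \ref{critical}). Moving the points of a critical divisor
apart produces moduli. The absence of critical divisors is an open
condition, and it implies that the curve is determined by discrete
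invariants, essentially the multiplicities and the conductor exponents
of its branches. So the condition characterises simpleness, and this is
proved before any list is made. That the maximal curves are simple is
then read off from their invariants. The list follows from a few
inequalities between divisors, and three constructions give all the
required adjacencies.

Several ideas are borrowed. The statement of the classification and the
confining curves are from \cite{St}. Perturbing components by multiples
of a polynomial and of its square, and specialising the resulting
congruences, is done for particular curves in \cite[Section 5]{St},
where the specialisation argument is attributed to \cite{Zh}. Our
criterion makes this systematic. Lemma \ref{split} extends the splitting
of the monomial curve $(m,\dots,2m-1)$ in \cite[5.1]{St}. The
description of a curve by residues is due to Rosenlicht
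\cite[Chapter IV]{Se}; for the Gorenstein singularities of small genus
and their differentials see \cite{Sm, Ba}. Our invariant $\ve$ is the one
in the Drozd--Roiter conditions for finite Cohen--Macaulay type, and the
plane projection in Lemma \ref{series} recovers the fact, due to Greuel
and Kn\"orrer \cite{GK}, that curves satisfying these conditions
dominate an A-D-E curve. Hof and N\'emethi \cite{HN} detect the
Cohen--Macaulay type from a few values of the Hilbert function which we
use here.

The first two sections contain the definitions and introduce the
invariants. We state the results in Section 3 and describe the list in
Section 4. All proofs are in Section 5. References to \cite{St} use the
numbering of the arXiv version; none of its results is assumed.

\section{Basic concepts}

\subsection{Parametrisations}
A curve $C$ is a germ of a reduced complex curve. Its normalisation
$\wl C$ is a union of small discs with centres $p_1,\dots,p_r$. We put
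$\cO=\prod\C\{t_i\}$ and write the local ring of $C$ as
$\C+\fm\subset\cO$, so $\dim\cO/\fm=\delta+1$. Conversely, a subspace
$\fm$ of finite codimension, which is closed under multiplication and
consists of functions vanishing at all $p_i$, defines a curve. A
\emph{parametrisation} is a map $\vp\colon\wl C\to\C^N$ whose components
generate $\fm$.

\subsection{Deformations}
A deformation of $\vp$ is a holomorphic family $\vp_s$, $s\in(S,0)$,
with $\vp_0=\vp$. The curves \emph{occurring} in it are the germs of the
image of $\vp_s$ at points $y$, for $(y,s)$ near $(0,0)$. There is a
versal deformation, from which every deformation is induced up to
coordinate changes \cite{MN}.

\begin{defn}
A parametrisation is \emph{simple} if the curves occurring in a
sufficiently small representative of its versal deformation belong to
finitely many isomorphism classes.
\end{defn}

We write $C_0\adj C$ if $C$ occurs, for $(y,s)$ arbitrarily close to
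$(0,0)$, in some deformation of a parametrisation of $C_0$, or
equivalently in the versal one. Here, as in \cite{St}, the target
dimension is taken large enough, by adding zero components.

\section{Notations}

\subsection{Divisors}
All divisors are effective. For $G=\sum g_ip_i$, also written
$(g_1,\dots,g_r)$, let $|G|$ be the degree and let
$\cO(-G)=\prod t_i^{g_i}\C\{t_i\}$. Inequalities, maxima and minima of
divisors are taken coefficientwise. By a polynomial we mean a function
which is a polynomial on each disc. The \emph{polynomial of a divisor}
on the discs is the one which is monic on each disc and has this divisor
of zeroes.

We attach to $C$ two divisors $M=\sum m_ip_i$ and $B=\sum b_ip_i$. The
ideal $\cO(-M)$ is the smallest ideal of $\cO$ containing $\fm$, and
$\cO(-M-B)$ is the largest one contained in $\fm$. So $m_i$ is the
multiplicity of the $i$-th branch and $m=|M|$ that of $C$. The letter
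$x$ always denotes an element of $\fm$ with $x\cO=\cO(-M)$; a general
element has this property. We use the Hilbert function in the form
\[
\ell(G)=\dim\cO/(\fm+\cO(-G))\;.
\]
It is non-decreasing in $G$, and by definition
\begin{equation}\label{ell}
\begin{aligned}
\ell(G)&\leq|G|, &&\text{with equality if and only if } G\leq M,\\
\ell(G)&\leq\delta+1, &&\text{with equality if and only if } G\geq M+B.
\end{aligned}
\end{equation}
The minimal number of generators of the $\C\{x\}$-module $x\cO/\fm$ is
\[
\ve=\dim x\cO/(\fm+x^2\cO)=\ell(2M)-m\;.
\]
As $x\in\fm$ we have $\ve\leq m-1$. The conditions $\ve=0$, $\fm=x\cO$
and $B=0$ are equivalent. For $\ve=1$ we let $\nu\geq1$ be the least
integer with $B\leq\nu M$, and put
\[
E=\textstyle\sum e_ip_i=\max(B-(\nu-1)M,\,0)\;.
\]
Then $0\neq E\leq M$, and $E=B$ if $\nu=1$.

\begin{defn}\label{critical}
A divisor $D\leq M$ of degree $d\geq3$ is \emph{critical} if
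\[
\ell(2D)\geq d+2\qquad\text{and}\qquad\ell(3D)\geq6\;.
\]
\end{defn}

For $d\geq4$ the second inequality follows from the first. If $D$
consists of $d$ smooth branches, the first one says that their tangent
lines span a space of dimension at most $d-2$.

\subsection{Names of curves}
We follow \cite{St}. A monomial branch is given by its exponents, with a
dash for a zero component, and a plus sign stands for the union of
branches. The wedge $C'\vee C''$ has maximal ideal $\fm'\oplus\fm''$.
The wedge of $n\geq0$ smooth branches $L$ is $L_n^n$.

The curves $L_{n+2}^n$ have $n+2$ smooth branches. Put
$t=(t_1,\dots,t_{n+2})$ and consider $\C^{n+2}$ as the space of locally
constant functions. For $n\geq2$ the maximal ideal is $Vt+t^2\cO$, with
$V\subset\C^{n+2}$ a general subspace of dimension $n$. If $n\geq3$ this
curve consists of $n+2$ general lines in $\C^n$, because $n+2$ general
points of $\mathbb P^{n-1}$ impose independent conditions on quadrics.
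For $n=1$ the maximal ideal is $\C t+Vt^2+t^3\cO$, with $V\subset\C^3$
a general plane containing $(1,1,1)$. These are the curves of
\cite[Definition 2.3]{St}.

\section{Main results}

Our aim is the following theorem \cite[Theorem 3.1]{St}.

\begin{theorem}[Stevens]\label{main}
The curves $A_k\vee L_n^n$, $D_k\vee L_n^n$, $E_k\vee L_n^n$
$(n\geq0)$ and
\[
(5,6,7,8),\quad(4,6,7),\quad(2,3,-,-)+(-,4,5,3),\quad(4,5,7)\vee L
\]
have simple parametrisations. For every curve $C$ with simple
parametrisation there is a curve $C_0$ among these with $C_0\adj C$.
\end{theorem}

Here $E_k$ stands for $E_6$, $E_7$ or $E_8$. We deduce the theorem from
a criterion which holds for every target dimension.

\begin{theorem}\label{criterion}
A parametrisation of a curve $C$ is simple if and only if $C$ has no
critical divisor.
\end{theorem}

In particular, adding zero components does not affect simpleness. The
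proof of the criterion also gives \cite[Theorem 3.2, Corollary 3.3]{St}:

\begin{cor}\label{confine}
The parametrisation of $C$ is not simple if and only if
$C\adj L_{n+2}^n$ for some $n\geq1$. If it is simple, then $C$ is
quasi-homogeneous.
\end{cor}

\section{The list in terms of divisors}\label{list}

We shall see that the curves with simple parametrisation are those of
the five types below. Each is determined by $\ve$, $M$ and $B$.

\subsection{Infinite series}
Call $M$ \emph{thin} if there is no divisor $F$ of degree two with
$2F\leq M$. This means that at most one branch is singular, and that its
multiplicity is at most three.
\begin{enumerate}
\item[(I)] $M$ is thin, and either $\ve=0$, or $\ve=1$ and $M-E$ is
reduced (all its coefficients are $0$ or $1$).
\end{enumerate}

\subsection{Sporadic curves}
\begin{enumerate}
\item[(II)] $m=3$ and $\fm=\C x+x^2\cO$.
\item[(III)] $m=4$, $\ve=1$, $\nu=2$ and $B=M+E$.
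\item[(IV)] $m=4$, $\ve\leq1$ and $B\leq M$.
\item[(V)] $M$ is one of the following divisors of degree five, and
either $\ve=0$, or $\ve=1$ and $B_{\min}\leq B\leq M$.
\[
\begin{array}{lcccc}
\toprule
M        &(5)&(2,3)&(4,1)&(2,2,1)\\
B_{\min} &(5)&(2,2)&(3,0)&(2,1,0)\\
\bottomrule
\end{array}
\]
\end{enumerate}
Some curves of types (III) and (IV) are also of type (I).

The four sporadic curves of Theorem \ref{main} have $\delta=5$ and
$\ve=1$. Table \ref{four} gives their other invariants, together with
the equations of $\fm$ inside $\cO(-M)$. There $[t^a]$ denotes the
coefficient of $t^a$.

\begin{table}[ht]
\caption{The maximal sporadic curves}\label{four}
$\begin{array}{llccc}
\toprule
\text{curve}&\text{equations}&M&M+B&E\\
\midrule
(5,6,7,8)&[t^9]=0&(5)&(10)&(5)\\
(4,6,7)&[t^5]=[t^9]=0&(4)&(10)&(2)\\
(2,3,-,-)+(-,4,5,3)&[t_1^3]=[t_2^4]&(2,3)&(4,5)&(2,2)\\
(4,5,7)\vee L&[t_1^6]=0&(4,1)&(7,1)&(3,0)\\
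\bottomrule
\end{array}$
\end{table}

\section{Proof of the classification}

The first three subsections prove the criterion. The other three derive
Theorem \ref{main} from it.

\subsection{Two lemmas on deformations}

\begin{lemma}\label{open}
In a deformation of a parametrisation of $C$, all curves occurring for
$(y,s)$ close enough to $(0,0)$ have $\delta\leq\delta(C)$. If $C$ has no
critical divisor, then neither have they.
\end{lemma}

\begin{proof}
The map $\Phi(t,s)=(\vp_s(t),s)$ is finite, so the cokernel of
$\cO_{\C^N\times S}\to\Phi_*\cO_{\wl C\times S}$ is coherent. Its
restriction to the fibre over $s$ is the corresponding cokernel for
$\vp_s$. For $s=0$ it has length $\delta(C)$. It is therefore finite over
$S$, and its length on nearby fibres is at most $\delta(C)$.

Suppose that there are critical divisors $D(s)$ along a sequence
$(y,s)\to(0,0)$. Their degrees are bounded, by \eqref{ell}, and their
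points tend to the $p_i$. We may assume that $D(s)$ has constant degree
$d_i$ on the $i$-th disc. Then its polynomial $u_s$ tends to the
polynomial of $D=\sum d_ip_i$. Consider the linear map which sends a
polynomial $Q$ on $\C^N$, of degree at most two and with $Q(0)=0$, to
the remainder of $Q(\vp_s-y)$ under division by $u_s^j$. As $u_s$ divides
$\vp_s-y$, its corank is $\ell(jD(s))$ for $j=1,2,3$. These linear maps
converge, and the corank cannot drop in the limit. For $j=1$ this gives
$D\leq M$, and then for $j=2,3$ that $D$ is critical.
\end{proof}

To establish an adjacency it is enough to produce elements of the
maximal ideal; they need not generate it.

\begin{lemma}\label{enlarge}
Let $\vp_s$ be a deformation of a parametrisation of $C_0$. Suppose that
for each $s$ in a sequence tending to $0$ the normalisation of $C$ can
be identified with the germ of $\wl C_0$ at a finite set, in such a way
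that the components of $\vp_s$ lie in the maximal ideal $\fm$ of $C$.
Then $C_0\adj C$.
\end{lemma}

\begin{proof}
For each such $s$ let $w$ be the polynomial of the divisor $M+B$ of $C$.
Then $w\cO\subset\fm$ and $w^2\cO\subset\fm^2$. So $\fm$ is generated by
$w$ and further polynomials, whose number and degrees are bounded
independently of $s$. Append these generators to $\vp_s$, multiplied by
a non-zero constant so small that they tend to zero along the sequence.
As $w$ has no zeroes outside the given set, the image of the new map has
the singularity $C$ at the origin. All these maps belong to one finite
dimensional deformation of $(\vp_0,0)$.
\end{proof}

\subsection{Curves with a critical divisor}

\begin{prop}\label{moduli}
If $C$ has a critical divisor, then no parametrisation of $C$ is simple,
and $C\adj L_{n+2}^n$ for some $n$.
\end{prop}

\begin{proof}
Let $D=\sum d_ip_i$ be critical of degree $d$, with polynomial $u$. As $C$
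is singular, $N\geq2$. Let $U$ be the space of monic polynomials of
degrees $d_i$, and $P$ the vector space of polynomials of degrees less
than $d_i$. We identify functions modulo $u$ with their remainders in
$P$. We shall write the components of $\vp$ as $ug_j$ or $u^2g_j$, and
deform $\vp$ by moving $u$ in $U$ and adding elements of $P$ to the $g_j$.
In this family $u$ and the remainders of the $g_j$ vary freely. A curve
has only finitely many subcurves, so to disprove simpleness it suffices
to find moduli in the branches at the zeroes of $u$.

\emph{The case $d\geq4$.} The image of $\fm$ in $u\cO/u^2\cO$ has
dimension $2d-\ell(2D)\leq d-2$. After a linear coordinate change
\[
\vp=(ug_1,\dots,ug_n,u^2g_{n+1},\dots,u^2g_N),\qquad n=\min(N,d-2)\geq2\;.
\]
The general member of the family has $d$ smooth branches at the zeroes
of $u$, and their tangents fill out an open set in
$(\mathbb P^{n-1})^d$. As $d(n-1)>n^2-1$, there are infinitely many
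projective equivalence classes in this set. If $N$ is large, then
$n=d-2$ and the components lie in $Vu+u^2\cO$, where $V$ is spanned by
the vectors of values of $g_1,\dots,g_n$ at the zeroes of $u$. So
$C\adj L_{n+2}^n$ by Lemma \ref{enlarge}.

\emph{The case $d=3$.} If $\ell(2D)=6$, then $2D\leq M$, and $D+p_i$ is
critical of degree four for any $p_i\leq D$. So let
$\ell(2D)=5<\ell(3D)$. Then we can write
\[
\vp=(ug_1,u^2g_2,\dots,u^2g_N)\;,
\]
and $\fm\cap u^2\cO$ does not map onto $u^2\cO/u^3\cO$. Hence some linear
form $\lambda\neq0$ on $P$ kills the remainders of
$g_1^2,g_2,\dots,g_N$.

The hypersurface $\lambda(g^2\bmod u)=0$ in the space
$U\times P\times P^*$ of all triples $(u,g,\lambda)$ is irreducible.
Indeed, the equation is linear in $\lambda$, and its coefficients have no
common factor: they all vanish only if $g=0$, or if $u$ has a multiple
root which is also a root of $g$, so only in codimension at least two.
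By an arbitrarily small move of $(u,g_1,\lambda)$ on this hypersurface
we therefore achieve that $u$ has three simple zeroes, at which $g_1$
does not vanish.

Now fix $u$ and $g_1$, and let $\lambda$ vary slightly, subject to
$\lambda(g_1^2)=0$. By small changes we bring $g_2,\dots,g_N$ into
$\ker\lambda$, with $g_2$ independent of $g_1^2$. The function $z=ug_1$
is a local parameter on the three branches, and the maximal ideal of
their union is congruent to $\C z+Vz^2$ modulo $z^3$, where
$V=g_1^{-2}\ker\lambda\subset\C^3$. This plane contains $(1,1,1)$ and
takes infinitely many values. Up to permutation of the branches it is an
invariant of the curve, because the maximal ideal determines $z$ modulo
$z^2$ up to a scalar. So $\vp$ is not simple, and $C\adj L_3^1$ by Lemma
\ref{enlarge}.
\end{proof}

\subsection{Normal forms}
Let $\Omega(G)$ be the space of germs of meromorphic one-forms on
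$\wl C$ with polar divisor at most $G$, and let $\Res$ denote the sum of
the residues. For $G\geq M$ the pairing $\Res(f\omega)$ identifies
$\Omega(G)/\Omega(M)$ with the dual of $\cO(-M)/\cO(-G)$. We use the
following remark several times.
\begin{enumerate}
\item[$(*)$] If the form $\theta$ is not holomorphic, then the
hyperplane $\{f\in\cO\mid\Res(f\theta)=0\}$ contains a unit if and only
if the polar divisor of $\theta$ has degree at least two.
\end{enumerate}
Indeed, the only hyperplanes without a unit are those given by
$f(p_i)=0$.

\begin{lemma}\label{form}
Let $\ve=1$.
\begin{enumerate}
\item[(a)] There is a form $\eta$ with polar divisor $M+B$ such that
\begin{equation}\label{res}
\fm=\{f\in\cO(-M)\mid\Res(fx^j\eta)=0\text{ for all }j\geq0\}\;.
\end{equation}
The forms $\eta,\dots,x^{\nu-1}\eta$ give a basis of the dual of
$x\cO/\fm$.
\item[(b)] The form $\theta=x^\nu\eta$ has polar divisor $E$, and
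$\fm+x^2\cO=\{xf\mid\Res(f\theta)=0\}$. Moreover $|E|\geq2$ and
$\ell(M+E)\geq m+1$.
\item[(c)] If $\nu\geq2$, then $|E|=2$, and $b_i\leq m_i$ whenever
$e_i=0$. If $\nu\geq3$, then $m_i=e_i$ whenever $e_i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $\C\{x\}$-module $x\cO/\fm$ is cyclic of finite length, hence so
is its dual. A form $\eta$ representing a generator satisfies
\eqref{res}. For $G\geq M$ we have $\cO(-G)\subset\fm$ if and only if
$\eta\in\Omega(G)$. As $\eta$ matters only modulo $\Omega(M)$, we may
take its polar divisor to be $M+B$. The length of the module is the
least $j$ with $x^j\eta\in\Omega(M)$, which is $\nu$.

(b) The polar divisor of $\theta$ is $E$ by the definition of $E$. The
non-zero functional given by $x^{\nu-1}\eta$ vanishes on the hyperplane
$\fm+x^2\cO$ of $x\cO$, so it defines this hyperplane. The hyperplane
therefore contains $\cO(-M-E)$, which gives $\ell(M+E)\geq m+1$. It also
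contains $x$, so $|E|\geq2$ by $(*)$.

(c) Multiplication by $f\in\fm$ is an endomorphism of the cyclic module
$x\cO/\fm$, so it equals multiplication by a power series $c(x)$. This
means that $(f-c(x))x\cO\subset\fm$, that is, $f-c(x)\in\cO(-B)$. As
$B\neq0$, we have $c(0)=0$. Therefore
\[
\fm\subset\C x+\cO(-G),\qquad\text{where } G=\min(\max(B,M),2M)\;.
\]
It follows that $|G|-1\leq\ell(G)\leq\ell(2M)=m+1$. If $e_i>0$, then
$b_i=(\nu-1)m_i+e_i$, so $G\geq M+E$ for $\nu\geq2$. Hence $|E|=2$ and
$G=M+E$. Comparing coefficients gives the remaining statements.
\end{proof}

\begin{prop}\label{unique}
A curve with $\ve\leq1$ is quasi-homogeneous, and among such curves it
is determined up to isomorphism by $M$ and $B$.
\end{prop}

\begin{proof}
For $B=0$ we have $\fm=\cO(-M)$. So let $\ve=1$. We may assume that
\[
\eta=dt_i/t_i^{m_i+b_i}\qquad\text{for all } i\;.
\]
For $b_i=0$ this is a change modulo $\Omega(M)$. For $b_i>0$ we omit the
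residue term, which lies in $\Omega(M)$, and obtain the new coordinate
by extracting a root of a primitive of $\eta$. Now the right hand side of
\eqref{res} depends only on the class of $x$ modulo $\cO(-B)$. If
$\nu=1$ this class is zero, and uniqueness follows.

Let $\nu\geq2$. By Lemma \ref{form}(c), outside the support of $E$ the
class of $x$ is zero and $x^2\eta$ is holomorphic. On the support of $E$
we determine the class from the equations
\[
\Res(x^j\eta)=0,\qquad 2\leq j\leq\nu\;,
\]
which hold because $x^j\in\fm$, and which involve only this class. We are
free to replace $x$ by another generator of the maximal ideal of
$\C\{x\}$. Put $\tau_i=t_i^{m_i}$. As $|E|=2$, and as $\nu=2$ or
$m_i=e_i$ on the support of $E$, we arrive at one of two cases.

If $E=2p_1$, then $\eta=dt_1/(t_1^2\tau_1^\nu)$ on the first branch, and
\[
x\equiv\tau_1+t_1(c_1\tau_1+\dots+c_{\nu-1}\tau_1^{\nu-1})\;.
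\]
Were $c_a$ the first non-zero coefficient, then $j=\nu+1-a$ would give
$\Res(x^j\eta)=jc_a\neq0$. So $x\equiv\tau_1$.

If $E=p_1+p_2$, then $\eta=dt_i/(t_i\tau_i^\nu)$ for $i=1,2$, and
\[
x\equiv(\tau_1,\;c_1\tau_2+\dots+c_{\nu-1}\tau_2^{\nu-1})\;.
\]
The equation for $j=\nu$ is $1+c_1^\nu=0$. Were $c_a$ the next non-zero
coefficient, then $j=\nu+1-a$ would give the residue
$jc_1^{j-1}c_a\neq0$. So $x\equiv(\tau_1,c_1\tau_2)$. The substitutions
$t_2\mapsto\zeta t_2$ with $\zeta^{\nu m_2}=1$ preserve $\eta$ and permute
the $\nu$ values of $c_1$ transitively. This proves uniqueness.

Finally give $t_i$ the weight $1/(m_i+b_i-1)$ if $b_i>0$, and weight $1$
otherwise. In all cases the forms $x^j\eta$ are homogeneous modulo
$\Omega(M)$, so the curve is quasi-homogeneous.
\end{proof}

\begin{lemma}\label{three}
A curve with $\ve\geq2$ and without critical divisor is of type
{\rm(II)}. Curves of type {\rm(II)} are quasi-homogeneous and determined
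by $M$.
\end{lemma}

\begin{proof}
We have $m\geq\ve+1\geq3$ and $\ell(2M)\geq m+2$. As $M$ is not critical,
$m=3$ and $\ell(2M)=\ell(3M)=5$. So $x^2\cO\subset\fm+x^3\cO$, and
$x^2\cO\subset\fm$ by Nakayama's lemma. Hence $\fm=\C x+x^2\cO$. In
suitable coordinates $x=t_i^{m_i}$ on each branch.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion} and Corollary \ref{confine}]
Suppose that $C$ has no critical divisor. By Lemma \ref{open} the same
holds for the curves in its versal deformation, and their
$\delta$-invariant is bounded. For any curve $x\cO/\fm$ has length
$\delta+1-m$, so $m\leq\delta+1$ and $B\leq\delta M$. Thus there are
finitely many possibilities for $M$ and $B$. By Proposition \ref{unique}
and Lemma \ref{three} only finitely many isomorphism classes occur, and
$C$ is quasi-homogeneous. The curves $L_{n+2}^n$ do not occur, since for
them $M$ is critical. The converse statements are Proposition
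\ref{moduli}.
\end{proof}

\subsection{The maximal curves}
We use the classical description of the A-D-E curves
\cite[Section II.8]{BPV}: they are the reduced plane curves of
multiplicity two, and those of multiplicity three whose strict transform
under one blow-up has no triple point. Let $x,y$ be coordinates for a
plane curve with $m=3$, where as always $x\cO=\cO(-M)$. The strict
transform has a triple point if and only if $y/x-c\in x\cO$ for some
constant $c$, that is, if and only if $\ve=2$. So \emph{a singular plane
curve is of type A-D-E if and only if $m\leq3$ and $\ve\leq1$}.

\begin{prop}\label{maximal}
The curves of Theorem \ref{main} have no critical divisor.
\end{prop}

\begin{proof}
Let $D$ be critical for $C'\vee L_n^n$, with $C'$ of type A-D-E, and let
$D'$ be its part on $C'$. The lines contribute nothing to
$\ell(2D)-|D|$, so $\ell(2D')\geq|D'|+2$ on $C'$. By \eqref{ell} this is
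impossible for $|D'|\leq1$, and for $|D'|=2$ it forces $C'$ to have
multiplicity at least four. For $|D'|=3$ it says that $C'$ has
$\ve\geq2$.

The sporadic curves have $\delta=5$. By \eqref{ell} a critical divisor
either has degree four and satisfies $2D\geq M+B$, or it has degree three
and satisfies $3D\geq M+B$. Neither is possible if $M+B$ is $(10)$,
$(4,5)$ or $(7,1)$.
\end{proof}

\subsection{Derivation of the list}

\begin{prop}\label{types}
A curve without critical divisor is of one of the types
{\rm(I)}--{\rm(V)}.
\end{prop}

\begin{proof}
By Lemma \ref{three} we may assume that $\ve\leq1$. We use Lemma
\ref{form} throughout. If $m\leq3$, the curve is of type (I), because
$|E|\geq2$ when $\ve=1$.

\emph{Multiplicity four.} If the curve is not of type (IV), then
$\nu\geq2$ and $|E|=2$. If all $e_i$ are positive, then $\nu=2$, as
$E\neq M$, and we have type (III). If $e_i=0$ for a smooth branch, then
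$M$ is thin and $M-E$ is reduced, which is type (I). Otherwise
$M=E+2p_i$ with $e_i=0$, so $b_i\leq2$. Put $D=E+p_i$. Then
$\ell(2D)=\ell(M+E)\geq5$. Unless $\nu=b_i=2$, which is type (III), both
$x^{\nu-2}\eta$ and $x^{\nu-1}\eta$ lie in $\Omega(3D)$. But then
$\ell(3D)\geq m+2=6$, and $D$ is critical.

\emph{Multiplicity at least five.} If $\ve=1$, then $M-E$ is reduced. For
if $M-E\geq2p_i$, then $D=M-p_i$ satisfies
$\ell(2D)\geq\ell(M+E)\geq|D|+2$ and is critical. So for thin $M$ we have
type (I).

Otherwise let $2F\leq M$ with $|F|=2$, and put $D=M-F$. Then
$\ell(2D)\geq\ell(M)=|D|+2$. As $D$ is not critical, $m=5$ and
$\ell(3D)\leq5$. The possibilities are
\[
\begin{array}{lcccc}
M     &(5)&(2,3)&(4,1)&(2,2,1)\\
2M-3F &(4)&(1,3)&(2,2)&(1,1,2)
\end{array}
\]
If $\ve=0$ we have type (V). If $\ve=1$, then $\ell(M+E)\geq6$, so
$3D\not\geq M+E$, that is, $E\not\leq2M-3F$. Together with
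$m_i-1\leq e_i\leq m_i$ this gives $E\geq B_{\min}$, in the last case
after possibly exchanging the first two branches. In particular
$|E|\geq3$, so $\nu=1$ and $B=E$. This is again type (V).
\end{proof}

\subsection{Adjacencies}

\begin{lemma}\label{series}
If $C$ is of type {\rm(I)}, then $C_0\vee L_n^n\adj C$ for some $n\geq0$
and some $C_0$ of type A-D-E.
\end{lemma}

\begin{proof}
The smooth curve occurs in every deformation, so let $m\geq2$. We choose
a set of branches of total multiplicity two or three, which contains the
singular branch if there is one. For $\ve=1$ we require that $E$ has
degree at least two on it. This is possible because $M-E$ is reduced and
$|E|\geq2$: if the singular branch has $e_i\geq2$ we take it alone, and
otherwise we take two branches in the support of $E$. Let $\cO'$ be the
corresponding factor of $\cO$. The remaining branches are smooth, with
parameters $t_1,\dots,t_n$ say.

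The map $x\cO'\to x\cO/\fm$ is surjective. For $\ve=0$ this is trivial,
and for $\ve=1$ it follows from Nakayama's lemma, as the form $\theta$ of
Lemma \ref{form}(b) has a pole on the chosen branches. The kernel
$I=\fm\cap\cO'$ is the maximal ideal of a curve with normalisation
$\cO'$, and $I+x^2\cO'$ has codimension $\ve$ in $x\cO'$. For $\ve=1$ it
is the hyperplane defined by $\theta$. So in both cases $I$ contains a
generator of $x\cO'$, by $(*)$.

A general plane projection of this curve is birational onto its image
$C_0$. It is given by two elements $f_1,f_2\in I$, and $C_0$ has the same
multiplicity, two or three. In the second case $f_1$ and $f_2$ are
independent modulo $x^2\cO'$, so $\ve(C_0)=1$. Hence $C_0$ is of type
A-D-E.

Consider $t_j$ as an element of $\cO$, zero on all other branches. By
surjectivity there are $\zeta_j\in x\cO'$ with $t_j+\zeta_j\in\fm$. The
family
\[
\vp_s=(f_1,\;f_2,\;t_1+s\zeta_1,\;\dots,\;t_n+s\zeta_n)
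\]
deforms the parametrisation of $C_0\vee L_n^n$. For $s\neq0$ the
substitution $t_j\mapsto st_j$, $1\leq j\leq n$, brings its components
into $\fm$. Now apply Lemma \ref{enlarge}.
\end{proof}

\begin{lemma}\label{poly}
If $C$ is of type {\rm(II)} or {\rm(III)}, then $(4,6,7)\adj C$.
\end{lemma}

\begin{proof}
Place the $p_i$ on one affine line with coordinate $t$, and let $u$ be
the polynomial of $M$. It suffices to realise $C$ in such a way that $\fm$
contains monic polynomials $f_4$, $f_6$, $f_7$ of degrees $4$, $6$, $7$.
For then Lemma \ref{enlarge} applies to the deformation of
$(t^4,t^6,t^7)$ with components $s^jf_j(t/s)$.

For type (II) take $x=(t-a)u$ with $u(a)\neq0$. Then $\C x+x^2\cO$
contains $x$, $u^2$ and $tu^2$.

For type (III) let $v$ be the polynomial of $E$. It is quadratic and
divides $u$. Formula \eqref{res} with $x=u$ and $\eta=dt/(u^2v)$ gives the
space
\[
\Bigl\{uf\Bigm|\Res\frac{f\,dt}{uv}=\Res\frac{f\,dt}{v}=0\Bigr\}\;.
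\]
By the residue theorem it contains $u$, $uv$ and $tuv$. The second
equation says that $f$ lies in the ring $\C+v\cO$, and it follows that
the space is closed under multiplication. So it defines a curve with
$\ve=1$ and invariants $M$ and $B=M+E$. By Proposition \ref{unique} this
curve is $C$.
\end{proof}

\begin{lemma}\label{split}
Let $C_0$ be a curve with $\ve=1$ and invariants $M^0$, $E^0$. Let $C$ be
a curve with $\ve\leq1$ and $B\leq M$. Suppose that there is a map $\pi$
from the set of branches of $C$ to that of $C_0$ such that
$\pi_*M=M^0$, and such that $B=0$ or $\pi_*B\geq E^0$. Then $C_0\adj C$.
\end{lemma}

\begin{proof}
Choose distinct constants $a_i$ and place $p_i$ at the point $t=sa_i$ of
the disc $\pi(i)$ of $\wl C_0$. Let $u_s$ be the polynomial of $M$. A
parametrisation of $C_0$ has components $u_0f_j$. If $B=0$, apply Lemma
\ref{enlarge} to the deformation with components $u_sf_j$.

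Otherwise choose $B'\leq B$ with $\pi_*B'=E^0$, and let $v_s$ and $w_s$
be the polynomials of $B'$ and $B-B'$. By Lemma \ref{form}(b) there is a
form $h\,dt/v_0$ with polar divisor $E^0$ such that
$\Res(f_jh\,dt/v_0)=0$ for all $j$. Put
\[
\lambda_{s,c}(f)=\Res\Bigl(f\,\frac{hw_s+c}{v_sw_s}\,dt\Bigr)\;.
\]
This is an integral over the boundary of the discs, so it is holomorphic
in $(s,c)$. For small $s\neq0$ and all but finitely many $c$ the form
$(hw_s+c)\,dt/(v_sw_s)$ has polar divisor $B$. In the ring $\cO$ of germs
at the $p_i$ the space $u_s\ker\lambda_{s,c}$ then contains $u_s^2\cO$,
so it is closed under multiplication. As $|B|=|E|\geq2$, it contains a
generator of $u_s\cO$, by $(*)$. It therefore defines a curve with
$\ve=1$ and invariants $M$ and $B$, which is $C$ by Proposition
\ref{unique}. Choose $g$ with $\lambda_{0,0}(g)\neq0$ and apply Lemma
\ref{enlarge} to the deformation with components
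\[
u_s\Bigl(f_j-\frac{\lambda_{s,c}(f_j)}{\lambda_{s,c}(g)}\,g\Bigr)\;.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The curves in the statement have simple parametrisations by Proposition
\ref{maximal} and Theorem \ref{criterion}. Conversely, a curve with
simple parametrisation has no critical divisor, so it is of one of the
types (I)--(V), by Proposition \ref{types}. Lemmas \ref{series} and
\ref{poly} treat the first three types. For the other two we use Lemma
\ref{split} and Table \ref{four}. For type (IV) we take $C_0=(4,6,7)$,
noting that $B=0$ or $|B|\geq2$. For type (V) we take $(5,6,7,8)$ if
$M=(5)$, the curve $(2,3,-,-)+(-,4,5,3)$ if $M=(2,3)$, and
$(4,5,7)\vee L$ if $M=(4,1)$ or $M=(2,2,1)$. In the last case $\pi$ sends
both double branches to the branch $(4,5,7)$.
\end{proof}

We have shown that every curve of type (I)--(V) is a deformation of a
curve without critical divisor. By Lemma \ref{open} it has no critical
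divisor itself. So Section \ref{list} describes exactly the curves with
simple parametrisation.

\end{document}
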